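\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lem}{\sc Lemma}
\newtheorem{prop}[lem]{\sc Proposition}
\newtheorem{cor}[lem]{\sc Corollary}
\newtheorem{thm}[lem]{\sc Theorem}

\begin{document}

\title{Short proofs for the graded identities of matrices with the transpose involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $G$ be a group of order $k$, and give $M_k(\CC)$ the $G$--crossed-product grading and the transpose involution. We give a short proof of the theorem of Haile and Natapov on generators for the graded $*$--identities of this algebra, and find that the single identity $x_e=x_e^*$ suffices. We also give short, self-contained proofs of their other two main results. The theorem of Kostant and Rowen on skew matrices, with its graph-theoretic form, is deduced from the Amitsur--Levitzki identity by one substitution, for even and odd $k$ at once. The asymptotic formula for the graded codimension is obtained, with an exponentially small relative error, by averaging over signs.
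\end{abstract}

\footnotetext{{\it 2020 Mathematics Subject Classification:} 16R10, 16R50, 16W10, 16W50, 05C45.}
\footnotetext{{\it Keywords:} graded polynomial identities, transpose involution, standard identity, graded codimension, Eulerian path.}

\section{Introduction}

This paper concerns the polynomial identities of $M_k(\CC)$ that take account of both a grading and the transpose, which we denote by $*$. Let $G$ be a group of order $k$ with identity element $e$. Index the rows and columns of matrices by $G$, and write $E_{h,h'}$ for the matrix units. The matrices $P_g=\sum_hE_{h,hg}$ form the regular representation of $G$. In the {\it crossed-product grading} the component $M_k(\CC)_g$ consists of the products $DP_g$ with $D$ diagonal, so it is spanned by the $E_{h,hg}$, $h\in G$.

Let $F=\QQ\{x_{i,g},x_{i,g}^*\mid i\geq 1,\ g\in G\}$ be the free algebra with involution, graded by giving $x_{i,g}$ weight $g$ and $x_{i,g}^*$ weight $g^{-1}$. An element of $F$ is a {\it graded $*$--identity} if it vanishes whenever each $x_{i,g}$ is replaced by a matrix in $M_k(\CC)_g$ and $x_{i,g}^*$ by the transpose of that matrix. These identities form a $(T,*)$--ideal $I(G,*)$, that is, an ideal stable under $*$ and under the graded endomorphisms that commute with $*$.

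Haile and Natapov \cite{HN} attached a graph to each multilinear monomial and gave three applications. We prove all three in full. The tools we take for granted are the Cayley--Hamilton theorem, Newton's formulas, and Euler's criterion for the existence of an Eulerian path.

The first and principal result \cite[Theorem 8]{HN} is that $I(G,*)$ is generated by the elements $x_{i,e}x_{j,e}-x_{j,e}x_{i,e}$ and $x_{i,e}-x_{i,e}^*$ (see Theorem \ref{generators}). The original proof linearizes, classifies the admissible permutations of a monomial, constructs an auxiliary move that exchanges two segments of a path, and then examines the positions of the edges one after another. Fonseca and de Mello \cite{FM} extended the theorem to infinite fields and to more general elementary gradings. They use generic matrices, and their key lemma has four cases, one of them divided into eight subcases. We keep the graphs, the generic matrices, and the induction on the first letter from these papers. The remaining analysis is replaced by one observation: an edge of a path either lies in a closed segment, and can then be turned around, or separates what precedes it from what follows it. The resulting Lemma \ref{reversal} is a form of Kotzig's theorem on transformations of Euler tours \cite{Kz,AK}. We claim no novelty for it as graph theory, and we include its proof, which takes a few lines.

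The second result is the theorem of Kostant \cite{Ko} and Rowen \cite{Ro} that skew $k\times k$ matrices satisfy the standard identity of degree $2k-2$, together with its translation into a statement on paths \cite[Theorem 9]{HN} (see Theorem \ref{KR} and Corollary \ref{paths}). Kostant treated even $k$ by Lie algebra cohomology, and Rowen \cite{Ro2} later gave a simpler proof of that case. The arguments for all $k$ in \cite{Ro,Hu,HN} are combinatorial and proceed by cases. Closest to ours are the proofs of Itoh \cite{It} and, for odd $k$, Dolce \cite{Do}. They use Grassmann variables, as Rosset \cite{Rs} did for the Amitsur--Levitzki theorem, and first establish a trace identity of degree $2k-3$, whose form depends on the parity of $k$. We need no such identity. We put two matrix units into the Amitsur--Levitzki identity and sum over two indices, and what remains is a nonzero multiple of the standard polynomial of degree $2k-2$. We have not found this deduction in the literature.

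The third result concerns codimensions. Let $P_n^G$ be the span of the {\it strongly multilinear} monomials of degree $n$, those in which each of the numerical subscripts $1,\dots,n$ occurs exactly once, and put
$$c_n^G=\dim \frac{P_n^G}{P_n^G\cap I(G,*)}.$$
By \cite[Theorem 18]{HN}, $c_n^G\sim k^{2n+1}/2^{k-1}$. As in that paper, we count graphs subject to a parity condition and discard the disconnected ones. The standard device of averaging over signs replaces the Stirling estimates, Gaussian integrals and recursions used there, and it gives an error term (see Theorem \ref{asymptotic}).

\section{Monomials and paths}

Form a directed graph with vertex set $G$ as follows. For each variable $x=x_{i,g}$ and each $h\in G$ there is one edge $t_{x,h}$ from $h$ to $hg$. A {\it step} is an edge traversed either forward or backward; a loop also gives two different steps. A forward step along $t_{x,h}$ carries the letter $x$, and a backward step carries the letter $x^*$. A {\it path} is a sequence of consecutive steps, and edges may be repeated. We allow the empty path at a vertex, and regard it as containing that vertex. The reverse of a path $p$ is denoted by $p^*$.

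Given a vertex $h$ and a letter of weight $g$, starred or not, exactly one step leaving $h$ carries that letter, and it ends at $hg$. Hence each monomial $m$ is spelled by exactly one path starting at $e$. A segment of this path is closed if and only if the corresponding subword $w$ has weight $e$, and the reversed segment spells $w^*$.

The {\it graph of $m$} is the collection of edges used by this path, counted with multiplicity. We regard the edges as commuting indeterminates and record the graph of $m$ by the product $\tau(m)$ of its edges. This extends to a linear map $\tau\colon F\to\QQ[t_{x,h}]$.

\medskip

\noindent Example: Let $G=\{e,\sigma\}$, $x=x_{1,\sigma}$ and $y=x_{2,\sigma}$. Then $\tau(xy)=\tau(y^*x^*)=t_{x,e}t_{y,\sigma}$, whereas $\tau(yx)=t_{y,e}t_{x,\sigma}$.

\begin{lem}\label{generic}
If $f\in I(G,*)$, then $\tau(f)=0$.
\end{lem}

\begin{proof}
Substitute the matrix $A_x=\sum_ht_{x,h}E_{h,hg}$ for each $x=x_{i,g}$. Row $h$ of the matrix substituted for a letter has one nonzero entry. That entry is the edge of the step leaving $h$ with that letter, and it lies in the column where the step ends. So row $e$ of the value of a monomial $m$ has the single nonzero entry $\tau(m)$, and $\tau(f)$ is the sum of the entries in row $e$ of the value of $f$. These entries vanish for all complex values of the $t_{x,h}$, so they are zero.
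\end{proof}

\section{A generator for the ideal of identities}

By a {\it reversal} we mean the replacement of a closed segment $w$ of a path by $w^*$. It preserves the initial vertex and the edges used.

\begin{lem}\label{reversal}
If two paths $p$ and $q$ start at the same vertex and use the same edges with the same multiplicities, then $q$ can be changed into $p$ by reversals.
\end{lem}

\begin{proof}
Write $p=ap_1$, where $a$ is the first step. By induction on the length, it is enough to make $q$ begin with $a$. Since $q$ uses the edge of $a$, we can write $q=ua^*v$ or $q=uav$.

If $q=ua^*v$, then $ua^*$ is closed, and reversing it gives $au^*v$.

If $q=uav$ and the paths $u$ and $v$ have a common vertex, then $a$ lies in a closed segment of $q$. Reversing that segment puts us in the first case.

If $q=uav$ and $u$ and $v$ have no common vertex, consider $p_1$. It starts on $v$ and uses exactly the edges of $u$ and $v$. It can never leave the vertices of $v$, so it uses no edge of $u$. Hence $u$ is empty, and $q$ already begins with $a$.
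\end{proof}

\begin{thm}\label{generators}
Let $J$ be the $(T,*)$--ideal generated by $x_{1,e}-x_{1,e}^*$. Then
$$I(G,*)=J=\ker\tau.$$
In particular, $I(G,*)$ is generated as a $(T,*)$--ideal by the elements $x_{i,e}x_{j,e}-x_{j,e}x_{i,e}$ and $x_{i,e}-x_{i,e}^*$, $i,j\geq1$.
\end{thm}

\begin{proof}
Diagonal matrices are symmetric, so $J\subseteq I(G,*)$. By Lemma \ref{generic}, $I(G,*)\subseteq\ker\tau$. Since $\tau$ takes monomials to monomials, $\ker\tau$ is spanned by the differences $m-m'$ of monomials with the same graph. By Lemma \ref{reversal}, one passes from $m'$ to $m$ by repeatedly replacing a subword $w$ of weight $e$ by $w^*$. Each such $w-w^*$ lies in $J$, so $m-m'\in J$. Thus $\ker\tau\subseteq J$.

The elements in the last statement are identities, because diagonal matrices commute and are symmetric, and the generator of $J$ is among them.
\end{proof}

\noindent Remarks: (1) The commutator can also be eliminated directly. For $x,y$ of weight $e$ we have $xy\equiv(xy)^*=y^*x^*\equiv yx$ modulo $J$.

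(2) No linearization was used. The proof is therefore valid with any infinite field in place of $\QQ$ and $\CC$, which recovers the crossed-product case of \cite{FM}.

\section{The Kostant--Rowen theorem}

Let $s_n=\sum_{\pi\in S_n}\sgn(\pi)\,y_{\pi(1)}\cdots y_{\pi(n)}$ be the standard polynomial. We work with matrices over a complex Grassmann algebra, in which homogeneous elements of degrees $i$ and $j$ commute up to the sign $(-1)^{ij}$. The following lemma is Rosset's form of the Amitsur--Levitzki theorem, with his proof \cite{Rs}.

\begin{lem}\label{rosset}
Let $Z$ be a $k\times k$ matrix whose entries are homogeneous of degree one. Then $\tr(Z^{2r})=0$ for all $r\geq1$, and $Z^{2k}=0$.
\end{lem}

\begin{proof}
The entries of $Z$ anticommute with those of $Z^{2r-1}$, so $\tr(ZZ^{2r-1})=-\tr(Z^{2r-1}Z)$, and this trace is zero. The entries of $Z^2$ lie in the even part of the Grassmann algebra, which is commutative. By Newton's formulas the characteristic polynomial of $Z^2$ is $\lambda^k$, and the Cayley--Hamilton theorem gives $Z^{2k}=0$.
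\end{proof}

\begin{thm}\label{KR}
Let $k\geq2$ and $n\geq 2k-2$. Then $s_n(K_1,\dots,K_n)=0$ for all skew matrices $K_1,\dots,K_n\in M_k(\CC)$.
\end{thm}

\begin{proof}
Take Grassmann generators $\xi_1,\dots,\xi_n,\alpha,\beta$, and put $X=\sum_i\xi_iK_i$ and $N=2k-2$. Since $X^n=\xi_1\cdots\xi_n\,s_n(K_1,\dots,K_n)$, it suffices to show that $X^N=0$.

The matrix $X$ is skew, and reversing a product of $i$ elements of degree one multiplies it by $(-1)^{i(i-1)/2}$. Hence
$$(X^i)_{qp}=\epsilon_i(X^i)_{pq},\qquad\mbox{where }\epsilon_i=(-1)^{i(i+1)/2}.$$
The sequence $\epsilon_0,\epsilon_1,\dots$ repeats the pattern $1,-1,-1,1$. In particular $X^m$ is skew for $m\equiv1\pmod 4$. Together with Lemma \ref{rosset}, this shows that $\tr(X^m)=0$ unless $m=0$ or $m\equiv3\pmod4$.

For $A,B\in M_k(\CC)$, Lemma \ref{rosset} gives $(X+\alpha A+\beta B)^{2k}=0$. Move $\alpha$ and $\beta$ to the left and take the coefficient of $\alpha\beta$. The result is
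\begin{equation}\label{AL}
\sum_{i+j+l=N}(-1)^jX^iAX^jBX^l=\sum_{i+j+l=N}(-1)^jX^iBX^jAX^l,
\end{equation}
where $i,j,l\geq0$. Fix indices $a,b$. Put $A=E_{p,a}$ and $B=E_{p,q}$, take the $(q,b)$ entry, and sum over $p$ and $q$. The products on the left and on the right of (\ref{AL}) become, respectively,
\begin{align*}
\sum_{p,q}(X^i)_{qp}(X^j)_{ap}(X^l)_{qb}
&=(-1)^{ij}\epsilon_i\sum_{p,q}(X^j)_{ap}(X^i)_{pq}(X^l)_{qb}\\
&=(-1)^{ij}\epsilon_i\,(X^N)_{ab},\\
\sum_{p,q}(X^i)_{qp}(X^j)_{qp}(X^l)_{ab}&=\epsilon_j\tr(X^{i+j})\,(X^l)_{ab}.
\end{align*}
Therefore
\begin{equation}\label{contracted}
cX^N=\sum_{m=0}^Nd_m\tr(X^m)X^{N-m},
\end{equation}
where
$$c=\sum_{i=0}^N\epsilon_i\sum_{j=0}^{N-i}(-1)^{(i+1)j},\qquad d_m=\sum_{j=0}^m(-1)^j\epsilon_j.$$

The terms of $d_m$ repeat the pattern $1,1,-1,-1$, so $d_m=0$ for $m\equiv3\pmod4$. Only the term $m=0$ survives on the right of (\ref{contracted}), and it equals $kX^N$.

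Since $N$ is even, the inner sum in $c$ is $1$ for even $i$ and $N-i+1$ for odd $i$. The even $i$ thus contribute $1-1+1-\cdots\leq1$, and the odd $i$ contribute $-N+(N-2)-(N-4)+\cdots\leq0$. So $c\leq1<k$, and $cX^N=kX^N$ forces $X^N=0$.
\end{proof}

We now pass to graphs. Suppose the edges of a directed graph are numbered $1,\dots,n$, and that a path uses each of them once, in the order $\pi(1),\dots,\pi(n)$, with $r$ backward steps. The {\it sign} of the path is $(-1)^r\sgn(\pi)$. Two such paths are even or odd transformations of one another, in the sense of \cite{HN}, according as their signs agree or differ.

\begin{cor}\label{paths}
In a directed graph on $k\geq2$ vertices, let $\rho$ be a path from $P$ to $Q$ that uses $n\geq2k-2$ edges, each once. Of the paths from $P$ to $Q$ that use the same edges, each once, exactly half are even transformations of $\rho$ and half are odd.
\end{cor}

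\begin{proof}
Number the edges of $\rho$, let edge $i$ go from $a_i$ to $b_i$, and put $K_i=E_{a_i,b_i}-E_{b_i,a_i}$. The two terms correspond to the forward and the backward step along this edge. On expanding, the $(P,Q)$ entry of $s_n(K_1,\dots,K_n)$ is the sum of the signs of the paths in question. It is zero by Theorem \ref{KR}.
\end{proof}

\section{Growth of the codimension sequence}

By a {\it labeled graph} we mean a sequence $(a_1,b_1,\dots,a_n,b_n)\in G^{2n}$, viewed as a graph on the vertex set $G$ whose $i$-th edge goes from $a_i$ to $b_i$. A path is {\it Eulerian} if it uses each edge exactly once, in either direction. The next statement is \cite[Theorem 12]{HN}.

\begin{prop}\label{count}
The codimension $c_n^G$ is the number of labeled graphs with $n$ edges that have an Eulerian path starting at $e$. In particular it depends only on $k$ and $n$.
\end{prop}

\begin{proof}
By Theorem \ref{generators}, $c_n^G=\dim\tau(P_n^G)$, which is the number of different graphs of strongly multilinear monomials of degree $n$. Given $i$ and vertices $a_i,b_i$, exactly one edge $t_{x,h}$ goes from $a_i$ to $b_i$ and has numerical subscript $i$: the one with $h=a_i$ and $x=x_{i,a_i^{-1}b_i}$. So these graphs are labeled graphs, and the monomials with a given labeled graph are those spelled by its Eulerian paths starting at $e$.
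\end{proof}

\begin{thm}\label{asymptotic}
Let $G$ have order $k\geq2$. For all $n\geq1$,
$$\left|c_n^G-\frac{k^{2n+1}}{2^{k-1}}\right|\leq(k-2)^{2n+1}+2^{k-1}(k^2-2k+2)^n.$$
Consequently $\displaystyle c_n^G\sim\frac{k}{2^{k-1}}\,k^{2n}$ as $n\to\infty$.
\end{thm}

\begin{proof}
Call a labeled graph {\it admissible} if, for some $g\in G$, every vertex occurs an even number of times in the list $e,a_1,b_1,\dots,a_n,b_n,g$. Such a $g$ is unique. A graph with an Eulerian path from $e$ to $g$ is admissible. Conversely, by Euler's criterion, a connected admissible graph has an Eulerian path from $e$ to $g$. If $\gamma_n$ and $\delta_n$ are the numbers of admissible and of disconnected graphs, Proposition \ref{count} therefore gives
$$\gamma_n-\delta_n\leq c_n^G\leq\gamma_n.$$

Let $z=(z_h)_{h\in G}$ run over $\{1,-1\}^G$. The average of $z_ez_{a_1}z_{b_1}\cdots z_{a_n}z_{b_n}z_g$ is $1$ if every vertex occurs an even number of times, and $0$ otherwise. Summing over the $a_i$, the $b_i$ and $g$, we obtain
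\begin{equation}\label{average}
\gamma_n=\frac1{2^k}\sum_zz_e\Big(\sum_{h\in G}z_h\Big)^{2n+1}.
\end{equation}
The two constant vectors $z$ together contribute $k^{2n+1}/2^{k-1}$. All other $z$ have $|\sum_hz_h|\leq k-2$, so together they contribute at most $(k-2)^{2n+1}$ in absolute value.

In a disconnected graph there is a proper subset $S\subset G$ containing $e$ that is joined to its complement by no edge. There are fewer than $2^{k-1}$ choices for $S$. Once $S$ is chosen, each edge has $|S|^2+(k-|S|)^2\leq k^2-2k+2$ possible positions. Hence $\delta_n\leq2^{k-1}(k^2-2k+2)^n$, and the inequality follows. Both $(k-2)^2$ and $k^2-2k+2$ are smaller than $k^2$, which gives the asymptotic formula.
\end{proof}

The exact formula of \cite[Theorem 19]{HN} follows from the same count.

\begin{cor}
If $G$ has order $2$, then $c_n^G=4^n-2^n+1$.
\end{cor}

\begin{proof}
By (\ref{average}), all $4^n$ labeled graphs are admissible. The disconnected ones are the $2^n$ graphs made of loops. Among these, only the graph with every loop at $e$ has an Eulerian path starting at $e$.
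\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} J. Abrham and A. Kotzig, Transformations of Euler tours, Ann. Discrete Math. 8 (1980), 65--69.

\bibitem{Do} S. Dolce, On certain modules of covariants in exterior algebras, arXiv:1404.2855.

\bibitem{FM} L. F. G. Fonseca and T. C. de Mello, Graded polynomial identities for matrices with the transpose involution over an infinite field, Comm. Algebra 46 (2018), 1630--1640; arXiv:1701.08316.

\bibitem{HN} D. Haile and M. Natapov, Graded polynomial identities for matrices with the transpose involution, J. Algebra 464 (2016), 175--197. Theorem numbers refer to the preprint arXiv:1506.00969.

\bibitem{Hu} J. P. Hutchinson, Eulerian graphs and polynomial identities for skew-symmetric matrices, Canad. J. Math. 27 (1975), 590--609.

\bibitem{It} M. Itoh, Invariant theory in exterior algebras and Amitsur--Levitzki type theorems, arXiv:1404.1980.

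\bibitem{Ko} B. Kostant, A theorem of Frobenius, a theorem of Amitsur--Levitski and cohomology theory, J. Math. Mech. 7 (1958), 237--264.

\bibitem{Kz} A. Kotzig, Eulerian lines in finite 4-valent graphs and their transformations, in: Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, New York, 1968, 219--230.

\bibitem{Rs} S. Rosset, A new proof of the Amitsur--Levitski identity, Israel J. Math. 23 (1976), 187--188.

\bibitem{Ro} L. H. Rowen, Standard polynomials in matrix algebras, Trans. Amer. Math. Soc. 190 (1974), 253--284.

\bibitem{Ro2} L. H. Rowen, A simple proof of Kostant's theorem, and an analogue for the symplectic involution, Contemp. Math. 13 (1982), 207--215.

\end{thebibliography}

\end{document}
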